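\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{main}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{main}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\ \rule{5pt}{5pt}\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Hm}{{\mathcal H}}
\newcommand{\6}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
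\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Removable singularities of positive currents\\[2mm]
on hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.08\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
Let $\eta$ be a $\6$-closed positive $(2p,0)$-current defined outside a
closed subset $Z$ of a hypercomplex manifold of real dimension $4n$, and
let $q=n-p$. Verbitsky proved versions of Sibony's lemma and of the
Skoda--El Mir theorem for such forms, under restrictions on the holonomy.
We prove both on every hypercomplex manifold. A complex subvariety of
codimension at least $2p$, compact or not, turns out to be removable if and
only if none of its components of codimension $2p$ is trianalytic. For
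$p=1$ we find all removable subvarieties. If $Z$ is any closed set with
$\Hm^{4q-1}(Z)=0$ and $\eta$ has locally finite mass, then its trivial
extension is closed, and this condition on $Z$ is sharp. The mass is
automatically finite when $Z$ has $\sigma$-finite $\Hm^{4q-2}$-measure, when
$Z$ lies in a submanifold of dimension $4q-1$, and, for all
$\Hm^{4q-1}$-null sets, when the manifold is locally flat.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{Positive currents on hypercomplex manifolds}

A {\bf hypercomplex manifold} $(M,I,J,K)$ carries three integrable complex
structures which multiply like the imaginary quaternion units. They are
parallel for a unique torsion-free connection $\nabla$, the Obata
connection. The holonomy of $\nabla$ lies in $GL(n,\HH)$. It reduces to
$Sp(n)$ in the hyperk\"ahler case, and to $SL(n,\HH)$ on the so-called
$SL(n,\HH)$-manifolds. We call $M$ {\bf locally flat} if it is locally
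isomorphic to $\HH^n$. Throughout the paper,
\[
\dim_\R M=4n,\qquad 1\leq p\leq n-1,\qquad q=n-p,
\]
Hodge types refer to $I$, and $\Hm^s$ is the $s$-dimensional Hausdorff measure.

Alesker and Verbitsky (\cite{AV}) introduced positive $(2p,0)$-forms as the
quaternionic counterpart of positive $(p,p)$-forms. We recall the
definitions in Section \ref{s:prelim}. For us ``positive'' means weakly
positive, and ``closed'' means $\6$-closed. A positive current has measure
coefficients, and for a form, locally finite mass is the same as local
integrability. If a current $\eta$ on $M\setminus Z$ has locally finite mass
near $Z$, its {\bf trivial extension} $\tilde\eta$ is obtained by extending
the coefficients by zero.

\begin{definition}
A closed set $Z\subset M$ is {\bf $p$-removable} if, for each open
$U\subset M$, every closed positive $(2p,0)$-current on $U\setminus Z$ has
locally finite mass near $Z\cap U$, and its trivial extension is closed.
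\end{definition}

\subsection{Earlier extension theorems}

On a complex manifold, consider a closed positive current of bidimension
$(q,q)$ outside a closed set $Z$. The Skoda--El Mir theorem says that its
trivial extension is closed if the mass is locally finite and $Z$ is complete
pluripolar (\cite{Sk}, \cite{E}, \cite{Sib}). The mass is automatically
finite if $Z$ is complete pluripolar with $\Hm^{2q}(Z)=0$ (\cite{EF},
\cite{DEE}), or if $Z$ is a CR submanifold of CR dimension less than $q$
(\cite{Sib}). By a theorem of Harvey (\cite{H}), every closed set with
$\Hm^{2q-1}(Z)=0$ is removable.

The first quaternionic results are due to Verbitsky (\cite{V1}), who needed
them to study stability of coherent sheaves. His version of Sibony's lemma
states that a closed positive $(2p,0)$-form is locally integrable near $Z$,
provided that $M$ is {\em hyperk\"ahler} and $Z$ is a {\em compact} complex
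subvariety with $\codim Z>2p$. The proof in \cite{V1} is written for $p=1$.
He also proved the Skoda--El Mir theorem for complete pluripolar subsets of
$(M,I)$ when $M$ is an {\em $SL(n,\HH)$-manifold}. Quaternionic pluripotential
theory has since been developed much further, mostly in the locally flat
case (see \cite{WW}, \cite{GTV} and the references there), but we know of no
improvement of these two theorems.

There are two obstacles. Slicing, the basic tool in the complex case, is not
available, because a general $M$ has no hypercomplex submanifolds of
intermediate dimension. The alternative used in \cite{V1} converts $\eta$ to
a closed positive current of bidimension $(q,q)$ on $(M,I)$. Applied to this
current, Harvey's theorem requires $\Hm^{2q-1}(Z)=0$, whereas the natural
exponent is $4q-1$.

\subsection{Extension theorems on arbitrary hypercomplex manifolds}

In Definition \ref{d:polar} we introduce {\bf $q$-polar} sets. They include
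complex subvarieties, closed complete pluripolar subsets of $(M,I)$, and all
closed sets of $\sigma$-finite $\Hm^{4q-2}$-measure. For a smooth submanifold
$Y\subset M$, let $H_yY$ be the largest quaternionic subspace of $T_yY$.

\begin{theorem}\label{t:sib} (Sibony's lemma)
Let $M$ be a hypercomplex manifold, $Z\subset M$ a closed set, and $\eta$ a
closed positive $(2p,0)$-current on $M\setminus Z$. Then $\eta$ has locally
finite mass near $Z$ in each of the following cases.
\begin{description}
\item[(i)] $Z$ is $q$-polar and $\Hm^{4q}(Z)=0$.
\item[(ii)] $Z$ lies in a smooth submanifold $Y$ with $\dim_\HH H_yY<q$ for
all $y\in Y$.
\item[(iii)] $M$ is locally flat and $\Hm^{4q-1}(Z)=0$.
\end{description}
\end{theorem}
\begin{pf} See Section \ref{s:sib}.\end{pf}

\begin{theorem}\label{t:sem} (Skoda--El Mir theorem)
Let $M$, $Z$, $\eta$ be as above, and assume that $\eta$ has locally finite
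mass near $Z$. Then $\6\tilde\eta=0$ in each of the following cases.
\begin{description}
\item[(i)] $Z$ is $q$-polar.
\item[(ii)] $\Hm^{4q-1}(Z)=0$.
\end{description}
\end{theorem}
\begin{pf} See Section \ref{s:sem}.\end{pf}

Part (i) of these theorems contains both results of \cite{V1}, for all $p$,
with no assumption of compactness and none on the metric or the holonomy.
It also shows that every closed set of $\sigma$-finite $\Hm^{4q-2}$-measure
is $p$-removable. Theorem \ref{t:sem} (ii) is sharp:

\begin{example}
Let $(z,w)$ be the coordinates on $\HH^p\times\HH^q$, let $\Omega_z$ be the
flat positive $(2,0)$-form on the first factor, and let $t$ be a non-zero
real linear function of $w$. The current $1_{\{t>0\}}\,\delta_0(z)\,\Omega_z^p$
is positive and has locally finite mass. It is closed outside the plane
$\{z=0,\ t=0\}$ of dimension $4q-1$, and has no mass on this plane. It is not
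closed on $\HH^n$, because $\6t\wedge\Omega_z^p\neq0$.
\end{example}

For complex subvarieties, removability is governed by quaternionic tangent
spaces rather than by the codimension. We call a non-empty, locally closed
submanifold $Y$ {\bf $q$-thick} if $\dim_\HH H_yY\geq q$ at all of its
points. A complex subvariety is {\bf trianalytic} if its tangent spaces at
smooth points are quaternionic.

\begin{theorem}\label{t:sub}
Let $M$ be a hypercomplex manifold and $Z\subset(M,I)$ a closed, nowhere
dense complex subvariety.
\begin{description}
\item[(i)] If $Z$ contains no $q$-thick real analytic submanifold, then $Z$
is $p$-removable.
\item[(ii)] If $Z$ contains a $q$-thick complex submanifold, then for some
open set $U$ there is a smooth closed positive $(2p,0)$-form on
$U\setminus Z$ which is not locally integrable near $Z\cap U$.
\item[(iii)] If $\codim Z\geq 2p$, then $Z$ is $p$-removable if and only if
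none of its irreducible components of codimension $2p$ is trianalytic.
\item[(iv)] $Z$ is $1$-removable if and only if it has no component of
codimension $1$ and no trianalytic component of codimension $2$.
\end{description}
\end{theorem}
\begin{pf} See Section \ref{s:sub}.\end{pf}

Removable subvarieties can have codimension well below $2p$. For instance, a
holomorphic Lagrangian submanifold of a hyperk\"ahler manifold has
codimension $n$ and $H_yZ=0$, so it is $p$-removable for all $p\leq n-1$. On
the other hand, the smooth part of a component of codimension at most $p$ is
always $q$-thick.

The complete analogue of Harvey's theorem would be a positive answer to the
following question.

\begin{question}\label{q}
Is every closed set with $\Hm^{4q-1}(Z)=0$ in a hypercomplex manifold
$p$-removable?
\end{question}

We do not settle it in full. The answer is yes on locally flat manifolds, for
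currents of locally finite mass, and for the sets in Corollary
\ref{c:baire}. What remains open is finiteness of the mass near general
sets of Hausdorff dimension between $4q-2$ and $4q-1$ in a non-flat manifold.

\subsection{Methods}

In each proof we show that a certain closed set $S\subset Z$ is empty: either
the set where the mass is infinite, or the support of $\6\tilde\eta$. First
we prove that $S$ cannot be touched by a barrier which is convex in enough
directions. For the set of infinite mass this follows White's treatment of
area blow-up for minimal varieties (\cite{W}). Then we show that a small set
can always be touched by such a barrier. This is an argument of
Alexandrov--Bakelman--Pucci type, close to those of Santilli (\cite{Sa1},
\cite{Sa2}).

The main new step is the barrier principle for the support of
$\6\tilde\eta$. It comes from Hartogs' theorem, applied to holomorphic
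projections for two different complex structures, and from a local uniqueness
argument for the Radon transform in the spirit of \cite{St}. Dimension
estimates for measures satisfying linear equations, such as \cite{ADHR}, do
not apply directly, since $\6\tilde\eta$ is not known to be a measure.

The other ingredients are adapted from the literature. The use of Riesz
potentials follows Harvey and Lawson (\cite{HL1}, \cite{HL2}; see also
\cite{EZ}). Subsections \ref{ss:cr} and \ref{ss:polar} follow the method of
\cite{Sib}, and Subsection \ref{ss:flat} follows that of \cite{H}.

\section{Positive $(2p,0)$-currents}\label{s:prelim}

\subsection{Positive forms and the quaternionic Hessian}

The facts in this subsection can be found in \cite{AV} and \cite{V1}. The map
$\sigma\alpha=J(\bar\alpha)$ is an antilinear automorphism of the algebra
$\Lambda^{*,0}$, with $\sigma^2=(-1)^k$ on $\Lambda^{k,0}$. A form or current
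of type $(2k,0)$ is {\bf real} if it is fixed by $\sigma$. The operator
$\6_J=\sigma\6\sigma^{-1}$ anticommutes with $\6$.

For $\xi\in\Lambda^{1,0}$, put $[\xi]=\xi\wedge\sigma\xi$. We identify real
$(2,0)$-forms with quadratic forms on $TM$ invariant under the group $SU(2)$
of unit quaternions, so that
\[
[\xi](X)=|\xi(X)|^2+|\sigma\xi(X)|^2 .
\]
Inequalities between real $(2,0)$-forms are understood in this sense. For a
real function $f$, and in holomorphic coordinates $x_i$,
\begin{equation}\label{e:hess}
\6\6_Jf=\sum f_{i\bar j}\,dx_i\wedge\sigma dx_j,\qquad
\6\6_J\Psi(f)=\Psi'(f)\,\6\6_Jf+\Psi''(f)\,[\6f].
\end{equation}
As a quadratic form, $\6\6_Jf$ is the $SU(2)$-average of the Hessian $\nabla df$.

A form is {\bf strongly positive} if it is a non-negative combination of
products $[\xi_1]\wedge\dots\wedge[\xi_k]$. These products span the real
$(2k,0)$-forms. Fix a positive definite $(2,0)$-form $\Omega$, that is, a
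quaternionic Hermitian metric. We do not assume that it is closed. The form
$\Omega^k$ is an interior point of the strongly positive cone.

At each point a real $(2,0)$-form $\gamma$ can be diagonalized:
$\Omega=\sum[\xi_i]$ and $\gamma=\sum\lambda_i[\xi_i]$, with
$\lambda_1\leq\dots\leq\lambda_n$. Put
$\tr_k\gamma=\lambda_1+\dots+\lambda_k$. This is one quarter of the least
trace of $\gamma$ on a quaternionic $k$-plane, so $\tr_k$ is superadditive.
Expanding in the $[\xi_i]$, we find that
\begin{equation}\label{e:trace}
\gamma\wedge\Omega^{k-1}-\tfrac1k(\tr_k\gamma)\,\Omega^k
\quad\text{is strongly positive.}
\end{equation}

We shall often use the following observation. Let $Y$ be a submanifold, and
$\tau$ the Euclidean distance to $Y$ in a chart. At $y\in Y$, the form
$\6\6_J\tau^2$ is non-negative and has kernel $H_yY$. Hence, for any $\Omega$,
\begin{equation}\label{e:dist}
\dim_\HH H_yY<q\quad\Longrightarrow\quad\tr_q\6\6_J\tau^2(y)>0 .
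\end{equation}

\subsection{The mass measure and integration by parts}

A real $(2p,0)$-current $\eta$ is {\bf positive} if
$\eta\wedge\gamma\wedge\bar\Omega^n$ is a non-negative measure for every
smooth strongly positive $(2q,0)$-form $\gamma$. Its coefficients are then
locally dominated by the {\bf mass measure}
$\mu=\eta\wedge\Omega^q\wedge\bar\Omega^n$, and we can write
\[
\eta\wedge\gamma\wedge\bar\Omega^n=\langle\gamma\rangle\,\mu .
\]
At $\mu$-almost every point, $\langle\cdot\rangle$ is a linear functional on
$\Lambda^{2q,0}$ which is non-negative on strongly positive forms and
satisfies $\langle\Omega^q\rangle=1$. Its norm is therefore bounded. Put
\[
\|\xi\|^2=\langle[\xi]\wedge\Omega^{q-1}\rangle,\qquad
Lf=\langle\6\6_Jf\wedge\Omega^{q-1}\rangle .
\]
We have $\|\sigma\xi\|=\|\xi\|$, and \eqref{e:hess}, \eqref{e:trace} give
\begin{equation}\label{e:L}
L\Psi(f)=\Psi'(f)Lf+\Psi''(f)\|\6f\|^2,\qquad
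Lf\geq\tfrac1q\tr_q\6\6_Jf .
\end{equation}
For a strongly positive $(2q-2,0)$-form $\beta$, the sesquilinear form
$\langle\xi\wedge\sigma\xi'\wedge\beta\rangle$ is non-negative on the
diagonal, where it is at most $C|\beta|\,\|\xi\|^2$. The forms
$\sigma\xi'\wedge\beta$ span $\Lambda^{2q-1,0}$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{e:cs}
|\langle\xi\wedge\alpha\rangle|\leq C\,\|\xi\|\,|\alpha|
\qquad\text{for all }\alpha\in\Lambda^{2q-1,0}.
\end{equation}

Define a $(1,0)$-form $\vartheta$ by
$\6\bar\Omega^n=\vartheta\wedge\bar\Omega^n$. Every form of type $(2q-1,2n)$
can be written as $\alpha\wedge\bar\Omega^n$. Thus $\eta$ is closed if and
only if
\begin{equation}\label{e:closed}
\int\langle\6\alpha+\vartheta\wedge\alpha\rangle\,d\mu=0
\end{equation}
for all compactly supported $(2q-1,0)$-forms $\alpha$.

\begin{lemma}\label{l:ibp}
Let $\eta$ be closed and positive on $M\setminus Z$, and let $U\Subset M$ be
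open. There is a constant $C_0$ such that
\begin{equation}\label{e:ibp}
\int\psi\,Lh\,d\mu\leq C_0\int(\psi+|d\psi|)\,\|\6h\|\,d\mu
\end{equation}
whenever $\psi\geq0$ and $h$ are smooth real functions and $\psi\,dh$ has
compact support in $U\setminus Z$.
\end{lemma}
\begin{pf}
Take $\alpha=\psi\,\6_Jh\wedge\Omega^{q-1}$ in \eqref{e:closed}. Then
\[
\6\alpha+\vartheta\wedge\alpha
=\psi\,\6\6_Jh\wedge\Omega^{q-1}+\6_Jh\wedge\alpha',
\qquad|\alpha'|\leq C(\psi+|d\psi|).
\]
It remains to apply \eqref{e:cs} to $\xi=\6_Jh=\sigma\6h$.
\end{pf}

\subsection{Polar sets}

\begin{definition}\label{d:polar}
A closed, nowhere dense set $Z\subset M$ is {\bf $q$-polar} if each of its
points has a neighbourhood $U$, a metric $\Omega$ on $U$, and a smooth real
function $u$ on $U\setminus Z$, such that $\tr_q\6\6_Ju\geq0$ and
$u\to-\infty$ at every point of $Z\cap U$.
\end{definition}

After shrinking $U$ we can assume that $u<0$. When working with a $q$-polar
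set, we always define $\mu$, $L$ and $\tr_q$ by this metric. Then $Lu\geq0$.

\begin{proposition}\label{p:polar}
The following sets are $q$-polar:
{\bf (i)} nowhere dense complex subvarieties and closed complete pluripolar
subsets of $(M,I)$;
{\bf (ii)} closed sets of $\sigma$-finite $\Hm^{4q-2}$-measure.
\end{proposition}
\begin{pf}
(i) By \eqref{e:hess}, a smooth plurisubharmonic function satisfies
$\6\6_Ju\geq0$. For a subvariety $\{f_i=0\}$, take $u=\log\sum|f_i|^2$. A
closed complete pluripolar set is locally the $-\infty$ locus of a
plurisubharmonic function which is smooth elsewhere
(\cite[Lemma III.2.2]{D}).

(ii) Put $k=4q\geq4$. Work in a chart, let $g$ be the metric corresponding to
$\Omega$, and let $r=|x-y|_{g(y)}$, viewed as a function of $x$. With respect
to $g(y)$, the Euclidean Hessian of $-r^{-s}$ has one eigenvalue
$-s(s+1)r^{-s-2}$, and all the others equal $sr^{-s-2}$. For $s>0$, its trace
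on any real $k$-plane is therefore at least $s(k-2-s)r^{-s-2}$. Replacing
$g(y)$ by $g(x)$, and the Euclidean Hessian by $\nabla d$, produces errors
$O(r^{-s-1})$. Taking $s=k-2$ and $s=k-3$, we see that
\[
G_y=-r^{2-k}-Ar^{3-k}
\]
satisfies $4\tr_q\6\6_JG_y\geq(A(k-3)-C-CAr)\,r^{1-k}$. This is positive if
$A$ is large and $x\neq y$ lie in a sufficiently small ball $B$.

The compact set $Z\cap\bar B$ has $\sigma$-finite $\Hm^{k-2}$-measure, so it
has zero capacity for the kernel $|x-y|^{2-k}$. By Evans' theorem, it carries
a finite positive measure $\nu$ with $\int|x-y|^{2-k}d\nu(y)=\infty$ at each
of its points (for both facts see \cite[Chapter III]{L}). The function
$u=\int G_y\,d\nu(y)$ is smooth on $B\setminus Z$ and satisfies
$\tr_q\6\6_Ju\geq0$. By Fatou's lemma it tends to $-\infty$ at $Z\cap B$.
\end{pf}

\section{Sets of vanishing Hausdorff measure}

\begin{lemma}\label{l:touch}
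Let $S$ be a non-empty, relatively closed subset of an open set in $\R^N$,
with $\Hm^m(S)=0$ for an integer $1\leq m\leq N$. Then there are a point
$x_0\in S$, a vector $\nu\neq0$ and a linear subspace $V$ with $\dim V<m$,
such that for every $A>0$ the function
\[
f_A(x)=\nu\cdot(x-x_0)+A\dist(x-x_0,V)^2-|x-x_0|^2
\]
is non-positive on some neighbourhood of $x_0$ in $S$.
\end{lemma}
\begin{pf}
Take a ball $\bar B(a,3r)$ in the open set, with $a\in S$, and put
$S'=S\cap\bar B(a,3r)$. The function
\[
\phi(y)=\max_{x\in S'}\left(x\cdot y-\tfrac12|x|^2\right)
\]
is convex. Where it is differentiable, $\nabla\phi(y)$ is the point of $S'$
nearest to $y$. By Alexandrov's theorem (\cite[Theorem 13.51]{RW}), at almost
every $y$ there is a symmetric matrix $B_y$ such that
\[
\phi(y+h)=\phi(y)+\nabla\phi(y)\cdot h+\tfrac12B_yh\cdot h+o(|h|^2),
\]
and $B_y$ is the derivative of $\nabla\phi$ relative to its domain. The set
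of such $y$ is a countable union of measurable sets on which $\nabla\phi$ is
Lipschitz.

We claim that $B_y$ has rank less than $m$ almost everywhere. Otherwise,
$B_y$ is injective on a fixed coordinate $m$-plane $P$, for all $y$ in a set
of positive measure on which $\nabla\phi$ is Lipschitz. By Fubini's theorem,
some translate of $P$ meets this set in positive $\Hm^m$-measure. The area
formula then gives $\Hm^m(S')>0$, a contradiction.

Choose $y\in B(a,r)\setminus S$ with $B_y$ of rank less than $m$. Put
$x_0=\nabla\phi(y)\in B(a,2r)$ and $\nu=y-x_0$, and let $V$ be the image of
$B_y$. For $x=x_0+e\in S'$, the inequality
$x\cdot(y+h)-\frac12|x|^2\leq\phi(y+h)$ reads
\[
\nu\cdot e-\tfrac12|e|^2+e\cdot h\leq\tfrac12B_yh\cdot h+o(|h|^2).
\]
Take for $h$ the orthogonal projection of $Ae$ to $V^\perp=\ker B_y$. We
obtain $f_A(x)\leq-\frac12|e|^2+o(|e|^2)$.
\end{pf}

\begin{lemma}\label{l:proj}
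Let $\mathbb F=\C$ or $\HH$, and let $S\subset\mathbb F^a$ be compact with
$\Hm^k(S)=0$, where $k=\dim_\R\mathbb F^b$. Consider $\mathbb F$-linear maps
$\pi:\mathbb F^a\to\mathbb F^b$.
\begin{description}
\item[(i)] For each $x$, almost every $\pi$ satisfies
$\pi(x)\notin\pi(S\setminus\{x\})$.
\item[(ii)] If $\lambda$ is a $\sigma$-finite Borel measure with
$\lambda(S)=0$, then $\lambda(\pi^{-1}(\pi S))=0$ for almost every $\pi$.
\end{description}
\end{lemma}
\begin{pf}
For $e\neq0$, the evaluation $\pi\mapsto\pi(e)$ is a linear surjection to
$\R^k$. Hence, among the maps of norm at most $R$, those with $|\pi(e)|\leq t$
form a set of measure at most $C_R(t/|e|)^k$. Covering
$S\setminus B(x,\epsilon)$ by small balls with $\sum r_i^k$ arbitrarily small,
we obtain (i). Part (ii) follows by Fubini's theorem.
\end{pf}

\section{Sibony's lemma on hypercomplex manifolds}\label{s:sib}

In this section $\eta$ is a closed positive $(2p,0)$-current on
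$M\setminus Z$. Denote by $S\subset Z$ the closed set of points all of whose
neighbourhoods have infinite $\mu$-measure. We need to show that $S$ is empty.

\subsection{A maximum principle for the set of infinite mass}

\begin{proposition}\label{p:max}
Let $Z$ be $q$-polar and $x_0\in S$. If $f$ is a smooth function and $f|_S$
has a local maximum at $x_0$, then $\tr_q\6\6_Jf(x_0)\leq0$.
\end{proposition}
\begin{pf}
Suppose the contrary. Subtracting a constant and a small multiple of
$|x-x_0|^2$, we can assume that $f(x_0)=0$ and that the maximum is strict.
Choose balls $B'\Subset B$ around $x_0$ and constants $c,\delta>0$ such that
$Lf\geq c$ on $B$, and $f\leq-2\delta$ on $S\cap(\bar B\setminus B')$. The
compact set
\[
Q=\{x\in\bar B\setminus B':\ f(x)+\delta\geq0\}
\]
does not meet $S$, so $\mu(Q)<\infty$.

Let $u<0$ be as in Definition \ref{d:polar}, and put $F_j=f+\delta+u/j$. Then
$LF_j\geq c$. Let $\Psi$ vanish for $t\leq0$ and satisfy
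$\Psi'(t)=e^{\lambda t}\chi(t)$, where $\chi$ is smooth, non-decreasing, and
positive exactly for $t>0$. Then $\Psi''\geq\lambda\Psi'$, and $\Psi(F_j)$
vanishes near $Z$. Take a non-negative $\psi\in C_c^\infty(B)$ equal to $1$
near $\bar B'$. Applying \eqref{e:ibp} to $\psi^2$ and $h=\Psi(F_j)$, we get
\[
\int\psi^2\Psi'(F_j)\left(c+\lambda\|\6F_j\|^2\right)d\mu
\leq C_0\int(\psi^2+2\psi|d\psi|)\,\Psi'(F_j)\,\|\6F_j\|\,d\mu .
\]
Use $C_0t\leq\frac c2+\frac{C_0^2}{2c}t^2$ and
$2C_0\psi|d\psi|t\leq\psi^2t^2+C_0^2|d\psi|^2$ with $t=\|\6F_j\|$, and choose
$\lambda=1+C_0^2/(2c)$. This gives
\[
\frac c2\int\psi^2\Psi'(F_j)\,d\mu
\leq C_0^2\int|d\psi|^2\,\Psi'(f+\delta)\,d\mu\leq C\mu(Q).
\]
By Fatou's lemma, $\int\psi^2\Psi'(f+\delta)\,d\mu<\infty$. The integrand is
positive at $x_0$, which contradicts $x_0\in S$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{t:sib} (i):}
Suppose that $S\neq\emptyset$. Apply Lemma \ref{l:touch} with $m=4q$, in a
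chart where Definition \ref{d:polar} holds. Since $\dim V<4q$, the space $V$
contains no quaternionic $q$-plane of $T_{x_0}M$. By \eqref{e:dist} and
superadditivity, $\tr_q\6\6_Jf_A(x_0)>0$ for large $A$. This contradicts
Proposition \ref{p:max}.\ \rule{5pt}{5pt}

\subsection{Subsets of submanifolds}\label{ss:cr}

\noindent{\bf Proof of Theorem \ref{t:sib} (ii):}
Work in a chart near $x_0\in Z$, and let $\tau$ be the distance to $Y$. By
\eqref{e:dist}, $L\tau^2\geq c>0$ near $x_0$.

We first show that $\mu$ has no mass on $Y\setminus Z$. Let $\kappa$ be a
smooth function with $\kappa(t)=t$ near $0$, which is constant for $t\geq1$.
Put $h=\epsilon^2\kappa(\tau^2/\epsilon^2)$. As $\epsilon\to0$, the function
$Lh$ stays bounded and tends pointwise to $1_YL\tau^2$, while $\|\6h\|$ tends
to $0$ uniformly. For $\psi$ supported away from $Z$, inequality
\eqref{e:ibp} gives $c\int_Y\psi\,d\mu\leq0$, as required.

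Near $x_0$ and off $Y$, the function $\tau$ is smooth, has bounded gradient,
and has Hessian bounded from below. Thus $f=\tau+A\tau^2$ satisfies
$Lf\geq Ac-C$. On a ball $B$ around $x_0$ so small that $A\tau\leq1$, it also
satisfies $\|\6f\|\leq C$, with $C$ independent of $A$. Fix $A$ and $B$ so
that $Lf\geq C_0\|\6f\|+2$ on $B\setminus Y$.

Take a smaller ball $B'\Subset B$ around $x_0$, and a smooth $\zeta\geq0$
which vanishes near $x_0$ and equals $1$ outside $B'$. For small $\delta>0$,
the function $F=f-\delta\zeta$ satisfies $LF\geq C_0\|\6F\|+1$ on
$B\setminus Y$. Let $\Psi_j$ be smooth convex functions which vanish for
$t\leq1/j$, with $0\leq\Psi_j'\leq1$ and $\Psi_j'(t)\to1$ for $t>0$. Then
$\Psi_j(F)$ vanishes near $Y$. For a non-negative $\psi\in C_c^\infty(B)$
equal to $1$ near $\bar B'$, inequality \eqref{e:ibp} yields
\[
\int\psi\,\Psi_j'(F)\,d\mu\leq C_0\int|d\psi|\,\Psi_j'(F)\,\|\6F\|\,d\mu
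\leq C\mu(\bar B\cap\{f\geq\delta\})<\infty .
\]
Near $x_0$ we have $F>0$ off $Y$. By Fatou's lemma,
$x_0\notin S$.\ \rule{5pt}{5pt}

\subsection{Locally flat manifolds}\label{ss:flat}

\noindent{\bf Proof of Theorem \ref{t:sib} (iii):}
Work near a point $0\in Z$ in $\HH^n$, with the flat metric, so that
$\vartheta=0$. By Lemma \ref{l:proj} (i), there are quaternionic linear
coordinates $(z,w)\in\HH^p\times\HH^q$ in which $\{w=0\}$ meets $Z$ locally
only at $0$. Choose $\epsilon,\delta>0$ so that the box
$\mathcal B=\{|z|\leq2\epsilon,\ |w|\leq\delta\}$ meets $Z$ only where
$|z|<\epsilon$. Let $\psi(z)\geq0$ be supported in $\{|z|<2\epsilon\}$ and
equal to $1$ near $\{|z|\leq\epsilon\}$. Let $D\Subset\{|w|<\delta\}$ be an
open cube centred at $0$.

Let $\pi:\HH^n\to\HH^q$ be a quaternionic linear map close to $w$, so that
$\pi^{-1}(D)\cap\supp\psi\subset\mathcal B$. Put $E=\pi(Z\cap\mathcal B)$,
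and let $\Theta$ be a constant positive non-zero $(2q,0)$-form on $\HH^q$.
Then
\[
\theta=\pi_*\left(\psi\,\langle\pi^*\Theta\rangle\,\mu\right)
\]
is a positive Radon measure on $D\setminus E$. For
$b\in C_c^\infty(D\setminus E)$ and a constant vector $X$ of type $(1,0)$, we
have $\6(b\,\iota_X\Theta)=(Xb)\,\Theta$. Applying \eqref{e:closed} to
$\alpha=\psi\,\pi^*(b\,\iota_X\Theta)$, we find
\[
\left|\int Xb\,d\theta\right|
\leq C\,|X|\,\mu(\mathcal B\cap\supp d\psi)\,\sup|b| .
\]
Since $\theta$ is real, it follows that $\theta$ is a function on
$D\setminus E$ whose gradient is a finite measure. As $\Hm^{4q-1}(E)=0$,
almost every line parallel to a coordinate axis misses $E$. Joining pairs of
points by segments of such lines, we get
\[
\iint_{D\times D}|\theta(w)-\theta(w')|\,dw\,dw'
\leq C\,|d\theta|(D\setminus E)<\infty .
\]
Hence $\theta$ is integrable on $D$.

By Lemma \ref{l:proj} (ii), $\mu(\mathcal B\cap\pi^{-1}E)=0$ for almost every
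$\pi$. Therefore $\langle\pi^*\Theta\rangle$ is $\mu$-integrable near $0$ for
almost every $\pi$ close to $w$. The map $\pi\mapsto\pi^*\Theta$ is
polynomial, and its image spans the real $(2q,0)$-forms. So the image of any
set of positive measure spans them too. We conclude that
$\langle\Omega^q\rangle=1$ is $\mu$-integrable near $0$.\ \rule{5pt}{5pt}

\section{Skoda--El Mir theorem on hypercomplex manifolds}\label{s:sem}

\subsection{Extension across polar sets}\label{ss:polar}

\noindent{\bf Proof of Theorem \ref{t:sem} (i):}
Let $u<0$ be as in Definition \ref{d:polar}. Take a smooth, convex,
non-decreasing function $\chi$ with $\chi(t)=0$ for $t\leq-1$ and
$\chi(0)=1$, and put $\chi_j=\chi(u/j)$. These functions take values in
$[0,1]$, vanish near $Z$, and tend to $1$ off $Z$. By \eqref{e:L},
$L\chi_j\geq0$, hence $L\chi_j^2\geq2\|\6\chi_j\|^2$. For a non-negative
$\psi\in C^\infty_c(U)$, inequality \eqref{e:ibp} applied to $\psi^2$ and
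$\chi_j^2$ gives
\[
\int\psi^2\|\6\chi_j\|^2d\mu\leq C\int\psi\,\|\6\chi_j\|\,d\mu .
\]
Since $\mu(\supp\psi)<\infty$, the left-hand side is bounded independently
of $j$.

Let $\kappa$ be smooth, with $\kappa=0$ near $0$ and $\kappa=1$ on
$[\frac12,1]$. Put $\kappa_j=\kappa(\chi_j)$. By the Cauchy--Schwarz inequality,
\[
\int\psi\,\|\6\kappa_j\|\,d\mu
\leq C\,\mu\left(\supp\psi\cap\{\chi_j\leq\tfrac12\}\right)^{1/2}
\longrightarrow0 .
\]
Now let $\alpha$ be a compactly supported $(2q-1,0)$-form on $U$, and apply
\eqref{e:closed} to $\kappa_j\alpha$. By \eqref{e:cs}, the term containing
$\6\kappa_j\wedge\alpha$ tends to zero. In the limit we obtain
\eqref{e:closed} for $\tilde\eta$.\ \rule{5pt}{5pt}

\subsection{A Hartogs principle for the support of $\bar\6T$}

The next proposition belongs to complex analysis and involves no positivity.

\begin{proposition}\label{p:hartogs}
Let $T$ be a $(0,r)$-current with measure coefficients on a complex manifold
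of dimension $r+k$, where $k\geq2$, and let $S=\supp\bar\6T$. Assume that
$\Hm^{2k-1}(S)=0$ and that $T$ has no mass on $S$. Let $f$ be a smooth real
function with $f(x_0)=0$, $df(x_0)\neq0$, and $f\leq0$ on $S$ near $x_0$. If
the Levi form of $f$ at $x_0$ is positive definite on an $(r+1)$-dimensional
complex subspace of $\ker\6f(x_0)$, then $x_0\notin S$.
\end{proposition}
\begin{pf}
{\em Step 1: a Hartogs figure.} Choose holomorphic coordinates
$(z,w_1,w')\in\C^r\times\C\times\C^{k-1}$ centred at $x_0$, where
$w'=(w_2,\dots,w_k)$, so that the given subspace is $\{w'=0\}$ and
$\6f(0)=dw_k$. Absorbing the holomorphic quadratic terms of $f$ into $w_k$, we
can arrange that
\[
f(z,w_1,0)\geq c\left(|z|^2+|w_1|^2\right)
\]
near $0$. Choose $\epsilon>0$ small, and then $\delta>0$ small. On the box
\[
\mathcal B=\{|z|\leq2\epsilon,\ |w_1|\leq2\epsilon,\ |w'|\leq\delta\}
\]
the function $f$ increases with $\Re w_k$, and it is positive where
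$\max(|z|,|w_1|)\geq\epsilon$. It is also positive where
$w'=(0,\dots,0,\delta/4)$, and hence for all $w'$ near this point. These
parts of $\mathcal B$ do not meet $S$.

Let $\psi$ be smooth, supported in the interior of $\mathcal B$, and equal to
$1$ near the set
$\{|z|\leq\epsilon,\ |w_1|\leq\frac74\epsilon,\ |w'|\leq\frac34\delta\}$. Put
\[
D'=\{|w'|<\delta/2\},\qquad D=\{|w_1|<\tfrac32\epsilon\}\times D'\subset\C^k .
\]
Let $\pi:\C^{r+k}\to\C^k$ be a complex linear map sufficiently close to
$(w_1,w')$, and put $E=\pi(S\cap\mathcal B)$. Then $\psi=1$ near
$S\cap\mathcal B\cap\pi^{-1}(D)$. Moreover, $E$ does not meet the Hartogs figure
\[
\left(\{\tfrac98\epsilon<|w_1|<\tfrac32\epsilon\}\times D'\right)
\cup\left(\{|w_1|<\tfrac32\epsilon\}\times D''\right),
\]
where $D''\subset D'$ is a small ball around $(0,\dots,0,\delta/4)$.

{\em Step 2: the projections of $\bar\6T$ vanish.} Write $F=\bar\6T$, and let
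$\Phi=dz\wedge dw$ be the holomorphic volume form. The direct image
$\theta=\pi_*(\psi\,T\wedge\Phi)$ is a $(k,0)$-current on $\C^k$, which we
regard as a complex measure. We have
\[
\bar\6\theta=G+\pi_*(\psi\,F\wedge\Phi),\qquad
G=\pi_*(\bar\6\psi\wedge T\wedge\Phi).
\]
The current $G$ has measure coefficients. It is $\bar\6$-closed on $D$,
because $\bar\6\psi\wedge F=0$ over $D$. Solve $\bar\6\theta_0=G$ on the
convex domain $D$. By the Bochner--Martinelli formula, $\theta_0$ is locally
integrable.

The difference $\theta-\theta_0$ is holomorphic on $D\setminus E$. By
Hartogs' theorem, its restriction to the figure above extends to a
holomorphic function $h$ on $D$. Since $\Hm^{2k-1}(E)=0$, the set
$D\setminus E$ is connected, and $\theta-\theta_0=h$ on $D\setminus E$. As
$E$ has Lebesgue measure zero, we get $\theta-\theta_0-h=1_E\theta$ on $D$.
By Lemma \ref{l:proj} (ii), $1_E\theta=0$ for almost every $\pi$. For these
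$\pi$ we have $\bar\6\theta=G$, that is,
\begin{equation}\label{e:radon}
\pi_*(\psi\,F\wedge\Phi)=0\quad\text{on }D.
\end{equation}
By continuity, \eqref{e:radon} holds for all $\pi$ close to $(w_1,w')$.

{\em Step 3: inversion.} Write $\pi=(\ell,\pi')$ with
$\pi'=(\pi_2,\dots,\pi_k)$. Fix $\pi'$, and fix $b\in C_c^\infty(D')$ with
$b(0)\neq0$. Consider the compactly supported current of top degree
\[
R=\psi\,b(\pi')\,F\wedge\Phi\wedge d\bar\pi_2\wedge\dots\wedge d\bar\pi_k .
\]
On its support, $|\ell|\leq\frac98\epsilon$. Test \eqref{e:radon} against
\[
\kappa(w_1)\,e^{i\Re w_1}\,b(w')\,d\bar w_2\wedge\dots\wedge d\bar w_k,
\]
where $\kappa$ is supported in $\{|w_1|<\frac32\epsilon\}$ and equals $1$ for
$|w_1|\leq\frac54\epsilon$. We obtain $\int e^{i\Re\ell}R=0$. This holds for
all $\ell$ close to $w_1$, and the functions $\Re\ell$ fill an open set of
real covectors. The Fourier transform of $R$ is real analytic, so $R=0$.

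Thus $F\wedge d\bar\pi_2\wedge\dots\wedge d\bar\pi_k=0$ near $0$, for all
$\pi'$ close to $w'$. Finitely many of these constant forms span
$\Lambda^{0,k-1}$. Since $F$ has type $(0,r+1)$ and $(r+1)+(k-1)$ is the
dimension of the manifold, $F=0$ near $0$.
\end{pf}

\subsection{Extension across sets with $\Hm^{4q-1}(Z)=0$}

Proposition \ref{p:hartogs} alone cannot exclude poles along a complex
subvariety of dimension $2q-1$. They are ruled out by the reality of $\eta$,
which allows us to change the complex structure.

\begin{lemma}\label{l:rot}
Let $\eta$ be a real $(2p,0)$-current and $a$ a unit quaternion. Then $a\eta$
is a real $(2p,0)$-current for the rotated triple
$(I',J',K')=a(I,J,K)a^{-1}$, and $\supp\6'(a\eta)=\supp\6\eta$. Here $\6'$
is the Dolbeault operator of $I'$.
\end{lemma}
\begin{pf}
The first assertion is linear algebra. For the second, let $e_i$ be a real
frame and $e^i$ its dual. The Obata connection is torsion-free and commutes
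with $a$, so $d=\sum e^i\wedge\nabla_{e_i}$ and
\[
a^{-1}\6'(a\eta)=\sum(a^{-1}e^i)^{1,0}\wedge\nabla_{e_i}\eta .
\]
The form $(a^{-1}e^i)^{1,0}$ is a linear combination of $(e^i)^{1,0}$ and
$(Je^i)^{1,0}=\sigma((e^i)^{1,0})$, with coefficients depending only on $a$.
The currents $\nabla_{e_i}\eta$ are real. Hence $a^{-1}\6'(a\eta)$ is a linear
combination of $\6\eta$ and $\sigma\6\eta$. This gives one inclusion of the
supports, and the other follows by symmetry.
\end{pf}

\begin{theorem}\label{t:real}
Let $M$ be a hypercomplex manifold, and $Z\subset M$ a closed set with
$\Hm^{4q-1}(Z)=0$. Let $\eta$ be a real $(2p,0)$-current on $M$ with measure
coefficients, which has no mass on $Z$ and is closed on $M\setminus Z$. Then
$\eta$ is closed on $M$.
\end{theorem}
\begin{pf}
Suppose that $S=\supp\6\eta\subset Z$ is not empty. Apply Lemma
\ref{l:touch} in a chart, with $m=4q-1$. We obtain $x_0\in S$, functions
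$f_A$, and a subspace $V\subset T_{x_0}M$ with $\dim_\R V\leq4q-2$.

The spaces $V\cap IV$ and $V\cap JV$ have even real dimension. They cannot
both have dimension $4q-2$, since $V$ would then be a quaternionic space of
real dimension $4q-2$. By Lemma \ref{l:rot}, rotating the triple does not
change $S$, so we can assume that
\[
\dim_\C(V\cap IV)\leq2q-2 .
\]
The hyperplane $\ker\6f_A(x_0)$ does not depend on $A$ and has complex
dimension $2n-1$. It therefore contains a complex subspace $W$ of dimension
$2p+1$ which meets $V\cap IV$ only at $0$. At $x_0$, the Levi form of
$\dist(x-x_0,V)^2$ is a positive multiple of
\[
X\longmapsto\dist(X,V)^2+\dist(IX,V)^2,
\]
which is positive definite on $W$. So the Levi form of $f_A$ is positive
definite on $W$ when $A$ is large. Proposition \ref{p:hartogs}, with
$T=\bar\eta$, $r=2p$ and $k=2q$, gives $x_0\notin S$. This is a contradiction.
\end{pf}

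Applied to $\tilde\eta$, Theorem \ref{t:real} proves Theorem \ref{t:sem} (ii).
It also lets us combine the cases of Theorem \ref{t:sib}.

\begin{corollary}\label{c:baire}
Let $Z$ be a closed set with $\Hm^{4q-1}(Z)=0$. Assume that $M$ is locally
flat, or that $Z$ is covered by countably many sets, each of which is a
smooth submanifold of dimension $4q-1$ or a closed set of $\sigma$-finite
$\Hm^{4q-2}$-measure. Then $Z$ is $p$-removable.
\end{corollary}
\begin{pf}
By Theorem \ref{t:sem} (ii), it suffices to show that the set $S$ of infinite
mass is empty. In the locally flat case this is Theorem \ref{t:sib} (iii).
In the other case, suppose that $S\neq\emptyset$. By Theorem \ref{t:sem}
(ii), the trivial extension of the current to the complement of $S$ is closed
and positive. A submanifold is a countable union of compact sets. Hence, by
Baire's theorem, a non-empty relatively open part of $S$ lies in one member
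of the cover. Applying Theorem \ref{t:sib} (i) or (ii) to this part, we find
that the mass is locally finite there, a contradiction.
\end{pf}

\section{Removable complex subvarieties}\label{s:sub}

We shall use the fact that $J$ is real analytic in holomorphic coordinates on
$(M,I)$. This is a standard consequence of the twistor construction: $M$ is a
real slice of the complex manifold of sections of its twistor space, and the
evaluation maps to the fibres are holomorphic. See \cite{V2} and
\cite[Proposition 6.5]{V3}.

\subsection{Subvarieties without thick submanifolds}

\noindent{\bf Proof of Theorem \ref{t:sub} (i):}
The set $Z$ is $q$-polar. By Theorem \ref{t:sem} (i), it suffices to show that
the set $S$ of infinite mass of a given current is empty. Suppose that it
is not.

Consider pairs $(O,Y)$, where $O$ is open, $Y$ is a real analytic
submanifold, and $\emptyset\neq S\cap O\subset Y\subset Z$. Such pairs exist.
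Indeed, take the last member of the chain
$Z\supset\Sing Z\supset\Sing\Sing Z\supset\dots$ which contains $S$; it is
smooth at some point of $S$. Choose a pair with $\dim Y$ minimal, and shrink
it so that $Y$ is a connected coordinate neighbourhood.

Every real analytic function $\phi$ on $Y$ which vanishes on $S\cap O$
vanishes identically. Otherwise, let $m\geq1$ be the least order of vanishing
of $\phi$ at a point of $S\cap O$, attained at $y$. Some derivative of $\phi$
of order $m-1$ has non-zero differential at $y$, and it vanishes on
$S\cap O$. Near $y$ its zero set is a smaller submanifold, contrary to
minimality.

Let $\tau$ be the distance to $Y$. The function $\tau^2$ vanishes on
$S\cap O$. By Proposition \ref{p:max} and \eqref{e:dist}, we have
$\dim_\HH H_yY\geq q$ for all $y\in S\cap O$. This inequality is expressed by
the vanishing of minors of a real analytic matrix on $Y$, so it holds on all
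of $Y$. Thus $Y$ is $q$-thick, contrary to the
assumption.\ \rule{5pt}{5pt}

\subsection{Closed positive forms of infinite mass}

\noindent{\bf Proof of Theorem \ref{t:sub} (ii):}
Let $Y\subset Z$ be a $q$-thick complex submanifold. After shrinking $Y$, the
spaces $H_yY$ have constant quaternionic dimension $n-r$, where
$1\leq r\leq p$. Choose holomorphic coordinates $x=(x',x'')$ with
$Y=\{x'=0\}$. We work near $0$ and off $Y$. Put
\[
\rho=|x'|^2,\qquad\varphi=|x|^2,\qquad\xi=\6\log\rho,\qquad
\omega=\6\6_J\varphi,\qquad\gamma=\omega+\rho^{-1}\6\6_J\rho .
\]
The form $\omega$ is positive definite. Since $\log\rho$ and $\log\varphi$
are plurisubharmonic, we have $[\xi]\leq\rho^{-1}\6\6_J\rho$ and
$[\6\varphi]\leq\varphi\,\omega$.

{\em Step 1.} We claim that, for some $c>0$, each tangent space contains a
quaternionic subspace $H'$ of dimension $n-r+1$ on which
\begin{equation}\label{e:H}
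\omega+[\xi]\geq c\,\gamma .
\end{equation}
Extend the spaces $H_yY$ to a smooth quaternionic subbundle $H$ near $0$.
Then $dx'|_H=O(|x'|)$, so $[\xi]\leq\gamma\leq C\omega$ on $H$. On the whole
tangent space, $\gamma\leq C\omega/\rho$, and $|\xi|^2$ is comparable to
$1/\rho$. Hence, for small $\rho$, there is a quaternionic line $P$,
orthogonal to $H$ with respect to $\omega$, on which $\gamma\leq C[\xi]$. Put
$H'=H\oplus P$. For $X=X_1+X_2$ with $X_1\in H$ and $X_2\in P$,
\[
\gamma(X)\leq C\big(\omega(X_1)+[\xi](X_2)\big)
\leq C'\big(\omega(X_1)+[\xi](X)\big)
\leq C'\big(\omega+[\xi]\big)(X).
\]
This proves \eqref{e:H}.

{\em Step 2.} Put $v=\rho\,e^{\varphi}$ and $u=\rho^{-A}e^{A^2\varphi}$, where
$A$ is large, and write $\omega_v=\6\6_Jv$. By \eqref{e:hess},
\[
v^{-1}\omega_v=\gamma+[\xi+\6\varphi]-[\xi].
\]
The difference of the last two terms is bounded in absolute value by
$\frac14[\xi]+5[\6\varphi]$. Thus
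$\frac12\gamma\leq v^{-1}\omega_v\leq2\gamma$ near $0$. Similarly, on the ball
$U=\{\varphi<1/(2A^2)\}$,
\begin{align*}
u^{-1}\6\6_Ju
&=-A\rho^{-1}\6\6_J\rho+A[\xi]+A^2\omega+[A\xi-A^2\6\varphi]\\
&\geq-A\gamma+\tfrac12A^2\big(\omega+[\xi]\big).
\end{align*}
Consider the eigenvalues of $(v/u)\,\6\6_Ju$ with respect to the metric
$\omega_v$. All of them are at least $-2A$. By \eqref{e:H} and the min-max
principle, at least $n-r+1$ of them are at least $cA^2/4-2A$. For large $A$,
the sum of the $r$ smallest ones is therefore at least $r$. By
\eqref{e:trace}, the form
$\6\6_Ju\wedge\omega_v^{r-1}-(u/v)\,\omega_v^r$ is strongly positive.

Now put
\[
\eta=\6\6_Ju\wedge\omega_v^{r-1}\wedge\omega^{p-r}.
\]
This is a smooth closed $(2p,0)$-form on $U\setminus Y$. Since
$\omega_v\geq\frac12v\,\omega$, the difference
$\eta-2^{-r}\rho^{\,r-1-A}\,\omega^p$ is strongly positive. Hence $\eta$ is
positive, and for large $A$ it is not integrable near $0$. As $Z$ has Lebesgue
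measure zero, the same is true of its restriction to
$U\setminus Z$.\ \rule{5pt}{5pt}

\medskip

\noindent{\bf Proof of Theorem \ref{t:sub} (iii) and (iv):}
Let $\codim Z\geq2p$, so that $\dim_\R Z\leq4q$. The smooth part of a
trianalytic component of codimension $2p$ is $q$-thick. By (ii), the presence
of such a component prevents removability.

Conversely, suppose that $Z$ is not $p$-removable. By (i), it contains a
$q$-thick submanifold $Y$. Then $\dim_\R Y=4q$, the tangent spaces of $Y$ are
quaternionic, and $Y$ contains an open subset of the smooth part of a
component of codimension $2p$. This smooth part is connected, and
$J$-invariance of its tangent spaces is a real analytic condition. So the
component is trianalytic. This proves (iii).

Finally, let $p=1$. At a smooth point of a complex hypersurface, the space
$TZ\cap J(TZ)$ has quaternionic dimension $n-1=q$. By (ii), a subvariety with
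a component of codimension $1$ is not $1$-removable. If there is no such
component, then (iii) applies.\ \rule{5pt}{5pt}

\end{document}
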